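\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Eu}{Eu}

\title{\textbf{Toric Distance Degrees, Face by Face}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We give a short proof of the formula of Helmer and Sturmfels for the generic
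Euclidean distance degree of a projective toric variety. It counts the solutions
of one perturbed polynomial system in two ways, using only Kouchnirenko's theorem
and Hensel's lemma. The same count yields all polar degrees.
\end{abstract}

\section{Introduction}

Fitting a monomial model to data by least squares leads to a system of
polynomial equations. This note is about the number of its solutions.

Suppose that four measurements $u_1,\ldots,u_4$ approximate the quantities
$t_1,\,t_1t_2^2,\,t_1t_3,\,t_1t_2t_3$. Given weights $\lambda_i>0$, one minimizes
\begin{equation}
\label{eq:umbrella}
L \,=\, \lambda_1(t_1-u_1)^2+\lambda_2(t_1t_2^2-u_2)^2
+\lambda_3(t_1t_3-u_3)^2+\lambda_4(t_1t_2t_3-u_4)^2 .
\end{equation}
For generic $\lambda$ and $u$, this function has $10$ critical points with
non-zero complex coordinates. To see why, replace the equations
$t_j\,\partial L/\partial t_j=0$ by $t_j\,\partial L/\partial t_j=\eps v_j$, for a
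general vector $v$. The new system has $24$ solutions, and this number is the
volume of a polytope. As $\eps\to 0$, some solutions leave the torus. They
approach the boundary strata of the model, which are indexed by the faces of a
quadrilateral. Five go to the edges, six to the vertices, and three to the empty
face. Ten remain. We shall show that this bookkeeping works for every toric model.

Let $A=(a_1,\ldots,a_n)$ be an integer $d\times n$-matrix of rank $d$ whose row
space contains $(1,\ldots,1)$, and let $P=\conv(A)$. Write
$\tilde X_A\subset\CC^n$ for the closure of the image of the map
$t\mapsto(t^{a_1},\ldots,t^{a_n})$ on $(\CC^*)^d$. It is the cone over a toric
variety $X_A\subset\PP^{n-1}$ of dimension $d-1$, which need not be smooth or
normal. Volumes are normalized with respect to the lattice $\ZZ A$ generated by
the columns, so we choose coordinates in which $\ZZ A=\ZZ^d$. This does not
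change $X_A$. The {\em generic Euclidean distance degree} ${\rm gEDdegree}(X_A)$
is the number of complex critical points of $\sum_i\lambda_i(x_i-u_i)^2$ on the
smooth locus of $\tilde X_A$, for generic $\lambda$ and $u$; see \cite{DHOST}.

Our aim is to prove the main theorem of Helmer and Sturmfels \cite[Theorem 1.1]{HS}.

\begin{theorem} \label{thm:ED}
Let $V_j$ be the total Chern-Mather volume of the faces of $P$ of dimension $j$. Then
$$ {\rm gEDdegree}(X_A)\,\,=\,\,\sum_{j=0}^{d-1}(-1)^{d-1-j}\,(2^{j+1}-1)\,V_j . $$
\end{theorem}

The integers $V_j$ are defined by a recursion on the faces of $P$, recalled in
Section~\ref{sec:critical}. The proof in \cite{HS} has three stages. The ED degree
is the sum of the polar degrees \cite[Theorem 5.4]{DHOST}. These are Euler
characteristics weighted by MacPherson's local Euler obstruction, by Ernstr\"om
\cite{Ern}. Finally, Matsui and Takeuchi \cite{MT} evaluate those Euler
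characteristics and show that the recursion computes the local Euler obstruction;
see also Esterov \cite{Es10}. One can argue instead with Chern-Mather classes
\cite{Alu, Pie} or with the topological formula of \cite{MRW}, but the Euler
obstruction must still be computed. None of these results is used below. For us the
recursion is just the rule for inverting a triangular matrix, and the entries of
that matrix count solutions that leave the torus.

The same argument proves the companion result \cite[Theorem 1.2]{HS}, which is a
form of \cite[Theorem 1.4]{MT}.

\begin{theorem} \label{thm:polar}
The $i$-th polar degree of $X_A$ is
$$ \delta_i\,\,=\,\,\sum_{j=i}^{d-1}(-1)^{d-1-j}\binom{j+1}{i+1}V_j . $$
If $X_A\neq\PP^{n-1}$ and $\delta_{c-1}$ is the first non-zero polar degree, then the
dual variety $X_A^\vee$ has codimension $c$ and degree $\delta_{c-1}$.
\end{theorem}

The closest earlier work is Esterov's formula for the number of critical points of a
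generic Laurent polynomial, in \cite[Lemma 2.50]{Es18} and
\cite[Theorem 1.8]{Es24}. Selyanin \cite{Sel25} applies it to algebraic degrees in
optimization. For the support $A\cup 2A$ it implies Theorem~\ref{thm:ED}, and our
Proposition~\ref{prop:count} is an inverted special case of it. The proof in the
appendix of \cite{Es24} also cuts subdiagram volumes into pieces indexed by linear
forms. We have compared the two proofs only in outline, so they may have more in
common. Triangular systems of the same shape are derived for mixed volumes in
\cite{Sel26}, once from mixed subdivisions and once from multiplicities of toric
varieties. The same coefficients appear in the characteristic cycle of the
$A$-hypergeometric system \cite{GZK, SW}. Sorting solutions by the leading terms of
Puiseux series is the method of Bernstein \cite{Ber} and of Huber and Sturmfels \cite{HuS}.

What we contribute is thus a proof rather than a formula. The proof of
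Theorem~\ref{thm:ED} takes place in the torus, and a single differentiation settles
all of its non-degeneracy conditions. It needs no compactification, no mixed volumes, no
multiplicities of singular points and no lattice indices.

\begin{example}
Let $d=2$ and $a_i=(1,k_i)$ with $k_1<\cdots<k_n$. The perturbed system has
$4(k_n-k_1)$ solutions. Of these, $k_n-k_1$ tend to the apex of the cone
$\tilde X_A$, while $k_2-k_1$ and $k_n-k_{n-1}$ tend to points on its two boundary lines.
That leaves $2k_n+k_{n-1}-k_2-2k_1$ critical points, as found in \cite[\S 1]{HS}.
\hfill $\diamondsuit$
\end{example}

Section~\ref{sec:critical} contains the definitions, the double count, and the whole
proof of Theorem~\ref{thm:ED}. In Section~\ref{sec:polar} we deduce
Theorem~\ref{thm:polar}, and we finish with the numbers claimed for (\ref{eq:umbrella}).

\section{Subdiagram Volumes and Critical Points}
\label{sec:critical}

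The faces of $P$ include $P$ itself and the empty face. For a face $\beta$ we set
$M_\beta=\RR\beta\cap\ZZ^d$. This is a lattice of rank $\dim\beta+1$. In any
lattice, $\Vol$ denotes the volume for which a unimodular simplex has volume $1$.
The linear form that equals $1$ on $A$ is integral. Hence, for $\beta\neq\emptyset$,
the volume $\Vol(\beta)$ is also the volume of the pyramid $\conv(\{0\}\cup\beta)$
in $M_\beta$. The next definition is that of \cite[\S 2]{HS}.

\begin{definition} \label{def:CM}
Given faces $\beta\subseteq\alpha$ with $\alpha\neq\emptyset$, let $C$ be the list of images in
$M_\alpha/M_\beta$ of the columns of $A$ that lie in $\alpha\backslash\beta$. The
{\em subdiagram volume} is
$$ \mu(\alpha/\beta)\,=\,\Vol\bigl(\,\conv(\{0\}\cup C)\,\backslash\,\conv(C)\,\bigr). $$
In particular, $\mu(\alpha/\alpha)=1$ and $\mu(\alpha/\emptyset)=\Vol(\alpha)$.
Put $\Eu(P)=1$ and, for $\emptyset\neq\beta\subsetneq P$,
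\begin{equation}
\label{eq:Eu}
\Eu(\beta)\,=\,\sum_{\alpha\supsetneq\beta}(-1)^{\dim\alpha-\dim\beta-1}\,
\mu(\alpha/\beta)\,\Eu(\alpha).
\end{equation}
The {\em Chern-Mather volume} of $\beta$ is $\Eu(\beta)\Vol(\beta)$, and
$V_j=\sum_{\dim\beta=j}\Eu(\beta)\Vol(\beta)$.
\end{definition}

Call a linear form $\omega$ on $\RR\alpha/\RR\beta$ a {\em normal} of $C$ if
$\omega\geq1$ on $C$ and the sublist $C_\omega$ on which $\omega=1$ spans
$\RR\alpha/\RR\beta$. Normals are rational. Since $\beta$ is a face, the origin
lies outside $\conv(C)$. The part of $\conv(C)$ that is visible from the origin is the
union of the polytopes $\conv(C_\omega)$. The pyramids over these polytopes have
disjoint interiors and fill the region that defines $\mu$. Therefore
\begin{equation}
\label{eq:pyramids}
\mu(\alpha/\beta)\,=\,\sum_{\omega\text{ normal of }C}\Vol\bigl(\conv(\{0\}\cup C_\omega)\bigr).
\end{equation}
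For $\beta=\alpha$ the only normal is $\omega=0$, and both sides are $1$.

Let $K$ be an algebraically closed field of characteristic zero. We use
Kouchnirenko's theorem \cite{Kou} in the following standard form (see also
\cite{Ber}). It passes from $\CC$ to $K$ by the Lefschetz principle.

\begin{theorem}[Kouchnirenko] \label{thm:K}
Consider $r$ Laurent polynomials over $K$ with exponents in an $r$-dimensional
lattice polytope $\Delta\subset\RR^r$. Suppose that, for each non-empty proper face
$\Gamma$ of $\Delta$, their truncations to the exponents in $\Gamma$ have no common
zero in $(K^*)^r$. Then the polynomials have exactly $\Vol(\Delta)$ common zeros in
$(K^*)^r$, counted with multiplicity.
\end{theorem}

Let $B$ be a finite list of vectors in $\ZZ^r$. Repetitions are allowed, and each
entry $b$ has its own coefficient $c_b\in K$. The gradient and the Hessian of
$g=\sum_{b\in B}c_bt^b$ with respect to the operators $t_j\,\partial/\partial t_j$ are
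$$ Dg\,=\,\sum_{b\in B}c_b\,t^b\,b \qquad\hbox{and}\qquad
Hg\,=\,\sum_{b\in B}c_b\,t^b\,b\,b^T . $$
Solutions of $Dg=v$ are always taken in the torus $(K^*)^r$. A solution $t$ is
{\em simple} if $Hg(t)$ is invertible. Simple solutions are isolated and have
multiplicity one.

\begin{lemma} \label{lem:generic}
Let $v\in K^r$, and let the coefficients $c_b$ be algebraically independent over $\QQ(v)$.
\begin{itemize}
\item[\rm (a)] If $B$ spans $\RR^r$ then all solutions of $Dg=v$ are simple.
\item[\rm (b)] If $B$ is non-empty and some rational linear form $\omega$ is a non-zero
constant on $B$, then $Dg=0$ has no solution.
\item[\rm (c)] If $B$ spans $\RR^r$, and $v$ lies in no proper subspace spanned by
entries of $B$, then $Dg=v$ has exactly $\Vol(\conv(\{0\}\cup B))$ solutions.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Dg(t)=v$, and fix an entry $b$. In characteristic zero, derivations
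extend to all field extensions. So $\partial/\partial c_b$ extends to a derivation
$\partial$ of $K$ that kills $\QQ(v)$ and the other coefficients. Applying it to
$Dg(t)=v$ gives
$$ t^b\,b\,+\,Hg(t)\cdot(\partial t_1/t_1,\ldots,\partial t_r/t_r)^T\,=\,0 . $$
Thus the column space of $Hg(t)$ contains every entry of $B$. This proves (a). In (b) we
take $v=0$. The row vector $\omega^T Hg(t)$ is a multiple of $Dg(t)^T=0$, so
$\omega$ vanishes on that column space, and hence on $B$. This is a contradiction.

For (c) we apply Theorem~\ref{thm:K} to $Dg-v$ and $\Delta=\conv(\{0\}\cup B)$. Let
$g_\Gamma$ be the truncation of $g$ to a proper face $\Gamma$. If $0\notin\Gamma$
then the truncated system is $Dg_\Gamma=0$, which has no solution by (b). If
$0\in\Gamma$ then it is $Dg_\Gamma=v$. This has no solution because the entries of $B$ in
$\Gamma$ span a proper subspace. All multiplicities are one by (a).
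\end{proof}

Now fix an integer $q\geq2$. Only $q=2$ is needed for Theorem~\ref{thm:ED}. From
here on, $B$ is the list $(a_1,\ldots,a_n,qa_1,\ldots,qa_n)$, and
\begin{equation}
\label{eq:f}
f\,=\,\sum_{b\in B}c_b\,t^b ,\qquad
\hbox{with $c_b\in\CC$ algebraically independent over $\QQ$.}
\end{equation}
For a face $\beta$, let $f_\beta$ be the sum of the terms with $b\in M_\beta$. Let
$N(\beta)$ be the number of its critical points on the torus
${\rm Hom}(M_\beta,\CC^*)$. This is finite by Lemma~\ref{lem:generic}(a), and
$N(\emptyset)=1$.

\begin{proposition} \label{prop:count}
Every non-empty face $\alpha$ of $P$ satisfies
\begin{equation}
\label{eq:count}
q^{\dim\alpha+1}\Vol(\alpha)\,\,=\,\,\sum_{\emptyset\subseteq\beta\subseteq\alpha}
\mu(\alpha/\beta)\,N(\beta).
\end{equation}
\end{proposition}

\begin{proof}
The argument does not require the columns to generate the lattice. So we may replace
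$\ZZ^d$ by $M_\alpha$ and assume that $\alpha=P$. Choose $v\in\ZZ^d$ outside all
proper subspaces spanned by columns of $A$. Let $K=\bigcup_k\CC((\eps^{1/k}))$ be
the field of Puiseux series. The $c_b$ remain algebraically independent over
$\QQ(\eps)$. By Lemma~\ref{lem:generic}(c), the system
\begin{equation}
\label{eq:perturbed}
Df(t)\,=\,\eps\, v
\end{equation}
has $\Vol(\conv(\{0\}\cup qP))=q^d\Vol(P)$ solutions in $(K^*)^d$. We count them
again, according to their leading terms. Write $t_j=\eps^{\nu_j}\tau_j$, where
$\nu\in\QQ^d$ and each series $\tau_j$ has order zero.

\smallskip
{\em Each solution selects a face.}
If $\nu\cdot b<0$ for some $b\in B$, then the terms of (\ref{eq:perturbed}) with the
smallest value of $\nu\cdot b$ must cancel at $\tau|_{\eps=0}$. This contradicts
Lemma~\ref{lem:generic}(b). Hence $\nu\geq0$ on $P$, and $\nu$ vanishes exactly on a
face $\beta$, possibly the empty one.

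Choose a basis of $\ZZ^d$ in which $M_\beta=\ZZ^s\times\{0\}$, and split vectors
accordingly: $b=(b',b'')$, $v=(v',v'')$, $\tau=(z,w)$ and $\nu=(0,\omega)$. Then
$\omega\cdot b''>0$ for $b\notin M_\beta$. After dividing the last $d-s$ equations
by $\eps$, the system (\ref{eq:perturbed}) reads
\begin{align}
\label{eq:along}
Df_\beta(z)\,+\sum_{b\notin M_\beta}\eps^{\omega\cdot b''}\,c_b\,z^{b'}w^{b''}\,b'
&\,=\,\eps\,v', \\
\label{eq:across}
\sum_{b\notin M_\beta}\eps^{\omega\cdot b''-1}\,c_b\,z^{b'}w^{b''}\,b''&\,=\,v''.
\end{align}
We record two facts that allow us to apply Lemma~\ref{lem:generic} to (\ref{eq:across}).
\begin{itemize}
\item[(i)] If $z_0$ is a critical point of $f_\beta$, then the numbers $c_bz_0^{b'}$
with $b\notin M_\beta$ are algebraically independent over $\QQ$. Indeed, $z_0$ is
isolated, so it is algebraic over $\QQ(c_b:b\in M_\beta)$.
\item[(ii)] The vector $v''$ lies in no proper subspace spanned by vectors $b''$.
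Indeed, the preimage of such a subspace in $\RR^d$ is a proper subspace spanned by columns of $A$.
\end{itemize}

{\em Each solution selects a normal.}
Let $(z_0,w_0)$ be the constant term of $(z,w)$. Equation (\ref{eq:along}) shows that
$Df_\beta(z_0)=0$. If a negative power of $\eps$ occurred in (\ref{eq:across}), then
the lowest terms would cancel at $(z_0,w_0)$, against (i) and
Lemma~\ref{lem:generic}(b). So $\omega\cdot b''\geq1$ for all $b\notin M_\beta$. We can
now set $\eps=0$ in (\ref{eq:along}) and (\ref{eq:across}), and we obtain
\begin{equation}
\label{eq:initial}
Df_\beta(z_0)\,=\,0\qquad\hbox{and}\qquad
\sum_{\omega\cdot b''=1}\bigl(c_b\,z_0^{b'}\bigr)\,w_0^{b''}\,b''\,=\,v'' .
\end{equation}
Let $C$ be the list in Definition~\ref{def:CM} for $\beta\subseteq P$. No exponent $qa_i$
occurs in the last sum, because $q>1$. So the vectors $b''$ in that sum form the list
$C_\omega$. They span by (ii), and hence $\omega$ is a normal of $C$.

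\smallskip
{\em Each pair $(\beta,\omega)$ is selected equally often by (\ref{eq:perturbed}) and
(\ref{eq:initial}).}
Fix any face $\beta$ and any normal $\omega$ of its list $C$. The first system in
(\ref{eq:initial}) has $N(\beta)$ solutions $z_0$. For each of them, the second has
$\Vol(\conv(\{0\}\cup C_\omega))$ solutions $w_0$, by (i), (ii) and
Lemma~\ref{lem:generic}(c). The Jacobian of (\ref{eq:initial}) at $(z_0,w_0)$ is block
triangular, and its diagonal blocks are invertible by Lemma~\ref{lem:generic}(a). For
every sufficiently divisible $k$, the system (\ref{eq:along})--(\ref{eq:across}) has
coefficients in $\CC[[\eps^{1/k}]]$ and reduces to (\ref{eq:initial}) at $\eps=0$. By
Hensel's lemma, that is, the formal implicit function theorem, it has exactly one solution
with constant term $(z_0,w_0)$.

Thus (\ref{eq:perturbed}) has exactly $N(\beta)\Vol(\conv(\{0\}\cup C_\omega))$ solutions with
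$\nu=(0,\omega)$. Summing over $\omega$ by means of (\ref{eq:pyramids}), and then over
$\beta$, gives (\ref{eq:count}).
\end{proof}

\begin{corollary} \label{cor:N}
The number of critical points of $f$ in $(\CC^*)^d$ is
$$ N(P)\,=\,\sum_{j=0}^{d-1}(-1)^{d-1-j}\,(q^{j+1}-1)\,V_j . $$
\end{corollary}

\begin{proof}
Set $e(\alpha)=(-1)^{d-1-\dim\alpha}\Eu(\alpha)$. The recursion (\ref{eq:Eu}) says that
$\sum_{\alpha\supseteq\beta}e(\alpha)\mu(\alpha/\beta)$ equals $1$ for $\beta=P$ and
$0$ for all other non-empty faces $\beta$. The empty face contributes $\Vol(\alpha)$ to
(\ref{eq:count}). Move that term to the left, multiply by $e(\alpha)$, and sum over
$\alpha\neq\emptyset$:
$$ \sum_{\alpha\neq\emptyset}e(\alpha)\,(q^{\dim\alpha+1}-1)\Vol(\alpha)
\,=\,\sum_{\beta\neq\emptyset}N(\beta)\sum_{\alpha\supseteq\beta}e(\alpha)\,\mu(\alpha/\beta)
\,=\,N(P). \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ED}]
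Since $\ZZ A=\ZZ^d$, the monomial map identifies $(\CC^*)^d$ with a dense open subset
of $\tilde X_A$. Its complement has dimension less than $d$. For fixed $\lambda$, a smooth point of
$\tilde X_A$ is critical exactly when $u$ lies in a certain affine space of dimension
$n-d$. Hence, for generic $u$, no critical point lies in that complement. So we must count the
critical points in $(\CC^*)^d$ of
$$ \sum_{i=1}^n\lambda_i(t^{a_i}-u_i)^2\,\,=\,\,
\sum_{i=1}^n\bigl(\lambda_i\,t^{2a_i}-2\lambda_iu_i\,t^{a_i}\bigr)\,+\,\hbox{constant}. $$
Vectors $(\lambda,u)\in\RR_{>0}^n\times\RR^n$ with algebraically independent coordinates
are Zariski dense, so we may take our generic $(\lambda,u)$ to be of this kind. Up to the
constant, the function is then of the form (\ref{eq:f}) with $q=2$, and
Corollary~\ref{cor:N} applies.
\end{proof}

\section{Polar Degrees and the Dual Variety}
\label{sec:polar}

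The formula in Corollary~\ref{cor:N} is a polynomial in $q-1$. We shall see that
its coefficients are the polar degrees. For $q=2$ the argument is a version of
\cite[Theorem 5.4]{DHOST}. Polar degrees weighted by powers of $q-1$ also arise in the
work of Kubjas, Kuznetsova and Sodomaco \cite{KKS} on $q$-norm distances.

The affine conormal variety $\mathcal N\subset\CC^n\times\CC^n$ of $\tilde X_A$ is the closure of
$$ \mathcal N^\circ\,=\,\Bigl\{(x,y)\,:\,x=(t^{a_1},\ldots,t^{a_n})\hbox{ for some }
t\in(\CC^*)^d,\,\,\,\textstyle\sum_i x_iy_i\,a_i=0\Bigr\}. $$
It is irreducible of dimension $n$, and its coordinate ring $R$ is bigraded. As in
\cite[\S 5]{DHOST} and \cite[\S 2]{HS}, the polar degrees are the coefficients of its
multidegree $\sum_{i\geq0}\delta_i\,h_1^{n-1-i}h_2^{i+1}$. Concretely
\cite[\S 8.5]{MS}, write the Hilbert series of $R$ as
$\mathcal K(\zeta_1,\zeta_2)/\bigl((1-\zeta_1)^n(1-\zeta_2)^n\bigr)$. Then
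\begin{equation}
\label{eq:multidegree}
\mathcal K(1-h_1,1-h_2)\,=\,\sum_{i\geq0}\delta_i\,h_1^{n-1-i}h_2^{i+1}
\,+\,\hbox{terms of degree}>n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Let $m=q-1\geq1$. Fix algebraically independent $\lambda_1,\ldots,\lambda_n$, and
consider the map $\phi:\mathcal N\to\CC^n$ with coordinates $\phi_i=\lambda_ix_i^m-y_i$.
We compute the size of its generic fiber in two ways.

The fiber over a generic point $u$ lies in $\mathcal N^\circ$, because
$\dim(\mathcal N\backslash\mathcal N^\circ)<n$. Eliminating $y$ identifies that fiber with
the set of critical points of $\sum_i(\lambda_it^{qa_i}/q-u_it^{a_i})$. We may take
$(\lambda,u)$ algebraically independent. So the fiber has $N(P)$ points.

Next, let $(x,y)$ lie in the fiber over $0$. Then $\sum_i\lambda_ix_i^qa_i=0$. A non-zero point
$x\in\tilde X_A$ has coordinates $t^{a_i}$ for $a_i$ in some non-empty face of $P$ and
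$0$ elsewhere, with $t\in(\CC^*)^d$ \cite[\S 5.1]{GKZ}. Lemma~\ref{lem:generic}(b) excludes such
points, so $x=y=0$. Give each $x_i$ degree $1$ and each $y_i$ degree $m$. The $\phi_i$ are
homogeneous of degree $m$ and vanish together only at the origin. Hence $R$ is a finite
graded module over the polynomial ring $\CC[\phi_1,\ldots,\phi_n]$. Its rank is the size of the
generic fiber. The rank is also the limit at $\zeta=1$ of the ratio of the two Hilbert
series, and by (\ref{eq:multidegree}) this equals
$$ \lim_{\zeta\to1}\frac{\mathcal K(\zeta,\zeta^m)}{(1-\zeta)^n}
\,=\,\sum_{i\geq0}\delta_i\,m^{i+1}. $$
Together with Corollary~\ref{cor:N}, this shows that, for all integers $m\geq1$,
\begin{equation}
\label{eq:generating}
\sum_{i\geq0}\delta_i\,m^{i+1}\,\,=\,\,N(P)\,\,=\,\,
\sum_{j=0}^{d-1}(-1)^{d-1-j}\bigl((m+1)^{j+1}-1\bigr)V_j .
\end{equation}
The formula for $\delta_i$ follows by comparing coefficients of $m^{i+1}$.

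The last assertion is classical and holds for any projective variety. The number $\delta_i$ counts the points
of the projectivized conormal variety in $\Lambda\times\Lambda'$, where
$\Lambda,\Lambda'\subset\PP^{n-1}$ are general linear spaces of codimensions $i$ and
$n-2-i$. Let $c={\rm codim}(X_A^\vee)$. If $i<c-1$ then $\Lambda'$ misses $X_A^\vee$, so
$\delta_i=0$. If $i=c-1$ then $\Lambda'$ meets $X_A^\vee$ in $\deg(X_A^\vee)$ general points. By
biduality \cite[\S 1.1]{GKZ}, the fiber over each of them is a linear space of dimension
$c-1$, which meets $\Lambda$ once. Hence $\delta_{c-1}=\deg(X_A^\vee)$.
\end{proof}

It remains to account for the numbers in the introduction.

\begin{example}
The model in (\ref{eq:umbrella}) is the non-normal cubic surface
$x_1x_4^2=x_2x_3^2$, with
$$ A\,=\,\begin{pmatrix}1&1&1&1\\0&2&0&1\\0&0&1&1\end{pmatrix}. $$
We solve (\ref{eq:count}) from the bottom up, writing $m=q-1$. Each vertex has $N=m$. The
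three edges of length one have $N=m^2$. The edge $a_1a_2$ has length two and subdiagram volume
$2$ at both ends, so it has $N=2m^2$. The quadrilateral $P$ has volume $3$. Its subdiagram
volumes are $1$ at each edge and $2,2,1,1$ at the vertices. Therefore
$$ 3(m+1)^3\,=\,N(P)+5m^2+6m+3 . $$
For $m=1$ this is $24=10+5+6+3$. In general $N(P)=3m+4m^2+3m^3$, so the polar degrees are
$3,4,3$. This agrees with (\ref{eq:generating}), since $(V_0,V_1,V_2)=(4,5,3)$.
\hfill $\diamondsuit$
\end{example}

\end{document}
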